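\documentclass[11pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{thmABC}{Theorem}
\renewcommand{\thethmABC}{\Alph{thmABC}}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\bQ}{\mathbb Q}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\bP}{\mathbb P}
\newcommand{\bG}{\mathbb G}
\newcommand{\cY}{\mathcal Y}
\newcommand{\fP}{\mathfrak P}
\newcommand{\rH}{\mathrm H}
\newcommand{\Kbar}{{\overline K}}
\newcommand{\et}{\mathrm{\acute et}}
\DeclareMathOperator{\Sec}{Sec}
\DeclareMathOperator{\Sel}{Sel}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\loc}{loc}

\title[Chabauty--Kim, fixed points, and Selmer sections]{Chabauty--Kim, fixed points, and the Section Conjecture for Selmer sections}
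\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $Y$ be a hyperbolic curve over $\bQ$ with a regular $S$-integral model. Betts, Kumpitsch and L\"udtke proved that if the refined Kim's Conjecture holds for a set of primes of density~$1$, then every $S$-Selmer section comes from an $S$-integral point. We give a short direct proof of their theorem, which treats projective and affine curves together. The finite descent obstruction, the local-to-global theorems of Stoll and Porowski, and the theorems of Serre on Galois images behind them are all replaced by one fixed point lemma, proved with the matrix logarithm and the Cayley--Hamilton theorem.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $Y$ be a hyperbolic curve over a number field $K$, that is, a smooth geometrically connected curve of negative Euler characteristic. Write $G_K$ for the absolute Galois group of $K$ and $\Delta=\pi_1^\et(Y_\Kbar)$ for the geometric fundamental group. A point $y\in Y(K)$ determines a $\Delta$-conjugacy class $\kappa(y)$ of continuous sections of the \emph{fundamental exact sequence}
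\begin{equation}\label{eq:fes}
1\to\Delta\to\pi_1^\et(Y)\to G_K\to1 ,
\end{equation}
and we say that these sections \emph{come from} $y$. In the same way, a point of $Y(K_v)$ determines a class of sections over a decomposition group $G_v\subset G_K$. For projective $Y$, Grothendieck's Section Conjecture predicts that every section comes from a rational point. Our subject is the part of this problem concerning sections which come from points everywhere locally.

Take $K=\bQ$ for the moment. Let $S$ be a finite set of primes, $\bZ_S$ the ring of $S$-integers, and $\cY/\bZ_S$ a regular model of $Y$, obtained by removing a horizontal divisor from a flat proper regular $\bZ_S$-scheme.

\begin{defn}\label{def:selmer}
A section $s$ of \eqref{eq:fes} is \emph{$S$-Selmer} if there are points $y_v\in Y(\bQ_v)$, one for each place $v$, such that $s|_{G_v}$ comes from $y_v$ and such that $y_\ell\in\cY(\bZ_\ell)$ for every prime $\ell\notin S$. We write $\Sec(\cY/\bZ_S)^{\Sel}$ for the set of these sections up to $\Delta$-conjugacy.
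\end{defn}

\begin{conj}[$S$-Selmer Section Conjecture, \cite{BKL}]\label{conj:selmer}
The map
\[
\kappa\colon\cY(\bZ_S)\to\Sec(\cY/\bZ_S)^{\Sel}
\]
is a bijection.
\end{conj}

A second conjectural description of $\cY(\bZ_S)$ is available when the smooth compactification of $Y$ has a rational point. For each prime $p\notin S$, the refined Chabauty--Kim method of Betts and Dogra \cite{BD} then gives a subset $\cY(\bZ_p)^{\min}_{S,\infty}$ of $\cY(\bZ_p)$ which contains the $S$-integral points. Its definition is recalled in \S\ref{sec:kim}.

\begin{conj}[Refined Kim's Conjecture, \cite{BDCKW,BKL}]\label{conj:kim}
We have
\[
\cY(\bZ_p)^{\min}_{S,\infty}=\cY(\bZ_S).
\]
\end{conj}

The purpose of this paper is to give a simpler proof of the main theorem of Betts, Kumpitsch and L\"udtke, which links the two conjectures.

\begin{thmABC}[{\cite[Theorem~A]{BKL}}]\label{thm:main}
Let $Y/\bQ$ be a hyperbolic curve whose smooth compactification has a rational point, and let $\cY/\bZ_S$ be a regular model of $Y$. If Conjecture~\ref{conj:kim} holds for $(\cY,S,p)$ for a set of primes $p$ of Dirichlet density~$1$, then Conjecture~\ref{conj:selmer} holds for $(\cY,S)$.
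\end{thmABC}

As observed in \cite{BKL}, the local point $y_p$ of an $S$-Selmer section lies in the refined Chabauty--Kim locus for formal reasons. The hypothesis therefore puts $y_p$ in the finite set $\cY(\bZ_S)$ for most $p$. The difficulty is that this point might vary with $p$, and that sections which agree locally might not agree globally. The next statement deals with both problems.

\begin{thmABC}\label{thm:finite}
Let $Y$ be a hyperbolic curve over a number field $K$, let $Z\subset Y(K)$ be a finite set, and let $s$ be a section of \eqref{eq:fes}. Suppose that for each $v$ in a set of finite places of Dirichlet density~$1$, the restriction $s|_{G_v}$ comes from some point of $Z$. Then $s$ comes from exactly one point of $Z$.
\end{thmABC}

Theorem~\ref{thm:finite} is also known, and our contribution is its proof. We let $G_K$ act through $s$ on the points above $Z$ in the universal covering of $Y$. The hypothesis gives a fixed point for a dense set of Frobenius elements, and the conclusion asks for a fixed point of the whole group. On an abelian covering the action becomes affine, and there the question can be settled by linear algebra (Lemma~\ref{lem:fixed}).

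\subsection{Comparing the proofs}

The proof of Theorem~\ref{thm:main} in \cite{BKL} identifies Selmer sections with adelic points surviving finite descent, by theorems of Harari--Stix \cite{HS} and Porowski \cite[Theorem~1.1]{Por}. It then applies Stoll's theorem on adelic points of finite subschemes \cite[Theorem~8.2]{Sto}, after extending it to affine curves by a separate argument for $\bG_m$.

There are shorter deductions from the literature. Up to the well-known injectivity of $\kappa$, Theorem~\ref{thm:finite} is a case of Porowski's finite covering property \cite[Theorem~1.2]{Por}. For Selmer sections it also follows from the finite support argument of Stix \cite[\S3]{Sti15}, which applies Stoll's theorem in a tower of coverings; see also \cite[Proposition~2.4]{Zho}. In these deductions the work is done by the quoted theorem. Both Stoll and Porowski start from Serre's theorem that the adelic Galois image of an abelian variety contains all $d$th powers of homotheties for some $d\geq1$. From it they obtain a uniform bound on the cohomology of division fields, and they conclude by comparing densities of split primes.

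The lightest earlier argument we know for the abelian step is that of Creutz \cite[Proposition~3.1]{Cre}. It keeps the passage through Selmer groups, division fields and densities, but in place of homotheties it quotes Serre's theorem that $\rH^1$ of the $\ell$-adic Galois image with coefficients in the Tate module is finite \cite{Ser71}. That theorem is proved by passing to Lie algebra cohomology and applying a vanishing criterion.

The proof below uses none of these results. It involves no descent obstruction, no cohomology of Galois images and no density estimate. Apart from standard facts on fundamental groups and Jacobians, it relies on four classical theorems, each of which also underlies the original proof.
\begin{itemize}
\item \emph{Chebotarev.} If $\fP$ is a set of finite places of $K$ of Dirichlet density~$1$, then the Frobenius elements at places in $\fP$ are dense in $G_K$. Here a Frobenius element at $v$ is any lift of the arithmetic Frobenius to any decomposition group above $v$.
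\item \emph{Weil} \cite{Wei}. Let $A/K$ be an abelian variety with good reduction at a place $v$ of norm $q$. For $v\nmid\ell$, the characteristic polynomial on $T_\ell A$ of a Frobenius element at $v$ has integer coefficients independent of $\ell$, and its complex roots have absolute value $\sqrt q$.
\item \emph{Mordell--Weil} \cite{Ser97}. The rational points of an abelian variety over a number field form a finitely generated group.
\item \emph{Siegel--Mahler--Faltings} \cite{Ser97,Fal}. The set $\cY(\bZ_S)$ is finite.
\end{itemize}

\begin{rem}
Several ideas in the proof are borrowed. Comparing the eigenvalues of Frobenius on a representation and on its endomorphisms is the idea behind Serre's criterion \cite{Ser71}. The use of finitely many primes $\ell$ at once appears in \cite{Cre}, and the last lines of the proof of Lemma~\ref{lem:fixed} correspond to the treatment of torsion classes in \cite[\S3]{Sto} and \cite[\S2]{Por}. The Kummer argument in Proposition~\ref{prop:point} is the usual proof that $\kappa$ is injective, which goes back to Grothendieck (see \cite{Sti13}). The limit over coverings is due to Nakamura and Tamagawa (see \cite{Tam}), and we use it as Stix does in \cite{Sti15}.
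\end{rem}

\subsection{Overview of sections}

Section~\ref{sec:fixed} proves the fixed point lemma and contains no geometry. Section~\ref{sec:sections} applies it to Jacobians to prove Theorem~\ref{thm:finite}. Section~\ref{sec:kim} recalls the refined Chabauty--Kim locus and deduces Theorem~\ref{thm:main}.

\section{Fixed points of affine actions}\label{sec:fixed}

Throughout this section we fix an integer $N\geq2$ and put
\[
R=\varprojlim_k\bZ/N^k=\prod_{\ell\mid N}\bZ_\ell .
\]
Let $T$ be a free $R$-module of finite rank $d\geq1$ with a continuous linear action of a profinite group $G$. We write $V=T[1/N]$, which is a product of $\bQ_\ell$-vector spaces $V_\ell$ for $\ell\mid N$.

\begin{defn}
An element $F\in G$ is \emph{pure} if its characteristic polynomial on $T$ has coefficients in $\bZ$ and the complex roots of this polynomial all have the same absolute value, which is greater than~$1$.

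An \emph{affine $G$-set} is a finite disjoint union $\Omega=\Omega_1\sqcup\dots\sqcup\Omega_n$ of $T$-torsors, with a continuous action of $G$ such that $g(x+t)=gx+gt$ for all $x\in\Omega$ and $t\in T$. The action is allowed to permute the $\Omega_i$.
\end{defn}

Note that a pure element $F$ does not have $1$ as an eigenvalue, so $F-1$ is invertible on $V$.

\begin{lem}[Fixed point lemma]\label{lem:fixed}
Let $\Omega$ be an affine $G$-set. Suppose that $G$ has a dense subset $D$ of pure elements, each of which has a fixed point in $\Omega$. Then some point of $\Omega$ is fixed by an open subgroup of $G$.
\end{lem}

\begin{proof}
Replace $G$ by the kernel of its action on the finite set $\Omega/N^2T$, and $D$ by its intersection with this open subgroup. Now $G$ preserves each $\Omega_i$, and we discard those $\Omega_i$ in which no element of $D$ has a fixed point. As $\Omega$ is compact and $D$ is dense, every element of $G$ has a fixed point in $\Omega$.

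Choose an origin $\varepsilon_i$ in each $\Omega_i$, and identify $\Omega_i$ with the coset $\varepsilon_i+T$ in
\[
E=T\oplus R\varepsilon_1\oplus\dots\oplus R\varepsilon_n .
\]
The actions on $T$ and $\Omega$ extend to a linear action on $E$, which is trivial on $E/N^2E$ and on $E/T$. Hence for $g\in G$ the series $\log g$ converges to an element of $N^2\End(E)$ which maps $E$ into $T$, and $g^m=\exp(m\log g)$ for all $m\in\bZ$. Let $\Lambda\subset\End(E)$ be the set of finite sums of such logarithms. It is an additive group, stable under conjugation by $G$.

Finally, fix $F\in D$. Since $F-1$ is invertible on $V$, each coset $\varepsilon_i+V$ in $E[1/N]$ contains a unique vector $e_i$ fixed by $F$.

\smallskip
\emph{Step 1: every $M\in\Lambda$ kills a point of $\Omega$.} Write $M=\log g_1+\dots+\log g_r$. Expanding the exponentials gives
\[
g_1^{N^k}\cdots g_r^{N^k}\equiv1+N^kM\pmod{N^{2k}}
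\]
for all $k\geq1$. The left-hand side is an element of $G$, so it fixes some $x_k\in\Omega$, and then $Mx_k\in N^kE$. Any limit $x\in\Omega$ of a subsequence of the $x_k$ satisfies $Mx=0$.

\smallskip
\emph{Step 2: every $M\in\Lambda$ kills one of the $e_i$.} Let $\alpha_1,\dots,\alpha_d$ be the roots of the characteristic polynomial of $F$ on $T$, and put
\[
P(u)=\prod_{a,b=1}^d(\alpha_bu-\alpha_a)=\sum_jc_ju^j .
\]
The coefficients $c_j$ are integers by symmetry. The roots of $P$ have absolute value~$1$ and the $\alpha_a$ do not, so $P(F)$ is invertible on $V$. On the other hand, $P$ is a constant multiple of the characteristic polynomial of conjugation by $F$ on each $\End(V_\ell)$. By the Cayley--Hamilton theorem, the element
\[
M'=\sum_jc_jF^jMF^{-j}\in\Lambda
\]
therefore vanishes on $V$. By Step~1 it also kills a point of some $\Omega_i$, so it kills the whole coset $\varepsilon_i+V$. Since $F$ fixes $e_i$, we get
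\[
0=M'e_i=P(F)\,Me_i .
\]
As $Me_i$ lies in $V$, this forces $Me_i=0$.

\smallskip
\emph{Step 3: conclusion.} By Step~2, the $\bQ$-vector space $\Lambda\otimes\bQ$ is the union of the $n$ subspaces $\{M:Me_i=0\}$. A vector space over $\bQ$ is not a finite union of proper subspaces, so a single $e_i$ is killed by all of $\Lambda$. It is then fixed by every $g=\exp(\log g)$ in $G$. Because $\Omega_i$ was not discarded, some $F'\in D$ fixes a point $x\in\Omega_i$. The vector $x-e_i\in V$ is fixed by the pure element $F'$, so it is zero. Thus $x$ is fixed by $G$.
\end{proof}

\section{Sections, fixed points and rational points}\label{sec:sections}

In this section we prove Theorem~\ref{thm:finite}. Let $Y$ be a hyperbolic curve over a number field $K$, with smooth compactification $X$, and let $s$ be a section of \eqref{eq:fes}.

We use the following description of $\kappa$. Let $\tilde Y$ be the universal pro-finite \'etale covering of $Y_\Kbar$, and regard $\pi_1^\et(Y)$ as its group of automorphisms over $Y$. For a finite $G_K$-stable set $Z\subset Y(\Kbar)$, let $\tilde Z$ be the profinite set of points of $\tilde Y$ above $Z$. The group $\pi_1^\et(Y)$ acts continuously on $\tilde Z$, compatibly with the Galois action on $Z$, and $\Delta$ acts simply transitively on each fibre of $\tilde Z\to Z$.

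If $z\in Z$ is defined over a finite extension $L/K$ and $\tilde z$ lies above it, then each $g\in G_L$ has a unique lift which fixes $\tilde z$. These lifts form a section over $G_L$, and as $\tilde z$ varies we obtain the class $\kappa(z)$. So for $z\in Y(K)$, the section $s$ comes from $z$ exactly when $s(G_K)$ fixes a point above $z$. Likewise, $s|_{G_v}$ comes from $z$ exactly when $s(G_v)$ fixes a point above $z$.

\begin{defn}
We say that $s$ is \emph{locally supported on $Z$} if $s(G_v)$ has a fixed point in $\tilde Z$ for all $v$ in a set of finite places of Dirichlet density~$1$.
\end{defn}

The decomposition groups above $v$ are conjugate in $G_K$, so it does not matter which one is used.

\subsection{Producing a rational point}

We first apply the fixed point lemma to the Jacobian of $X$.

\begin{prop}\label{prop:point}
Suppose that $X$ has genus $\geq1$ and that $s$ is locally supported on a finite $G_K$-stable set $Z\subset Y(\Kbar)$. Then $Z$ contains a $K$-rational point $z$ such that every point of $\tilde Z$ fixed by $s(G_K)$ lies above $z$.
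\end{prop}

\begin{proof}
Let $J$ be the Jacobian of $X$. Among the finitely many classes $[z-w]\in J(\Kbar)$ with $z,w\in Z$, consider those which are torsion, and choose an integer $N\geq2$ killing all of them. Let $T=\Delta/\Delta'$ be the largest abelian quotient of $\pi_1^\et(X_\Kbar)$ whose order involves only primes dividing $N$. The subgroup $\Delta'$ is normal in $\pi_1^\et(Y)$, and $T$ is isomorphic to $\prod_{\ell\mid N}T_\ell J$ as a Galois module (see \cite[\S9]{Mil}).

The quotient $\Omega=\Delta'\backslash\tilde Z$ is a disjoint union of $T$-torsors $\Omega_z$ indexed by $z\in Z$. Letting $G_K$ act through $s$ makes it an affine $G_K$-set. Let $D\subset G_K$ be the set of Frobenius elements at those places $v\nmid N$ of good reduction for $J$ for which $s(G_v)$ has a fixed point in $\tilde Z$. Then $D$ is dense by Chebotarev's theorem, its elements are pure by Weil's theorem, and each of them has a fixed point in $\Omega$. By Lemma~\ref{lem:fixed}, the set
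\[
\Omega^\circ=\{x\in\Omega:\text{$x$ is fixed by an open subgroup of $G_K$}\}
\]
is non-empty. It is also $G_K$-stable, and it contains the image of every point of $\tilde Z$ fixed by $s(G_K)$. It therefore suffices to show that $\Omega^\circ$ lies above a single point of $Z$, for this point is then Galois-invariant.

Suppose that $x\in\Omega_z$ and $x'\in\Omega_w$ are both fixed by $G_L$, where $L/K$ is finite. Then $z,w\in Y(L)$. If $\tilde z\in\tilde Z$ lifts $x$, then $s(g)\tilde z\in\Delta'\tilde z$ for all $g\in G_L$, so the section attached to $\tilde z$ is congruent to $s|_{G_L}$ modulo $\Delta'$. The same is true for a lift of $x'$. Hence $\kappa(z)$ and $\kappa(w)$ have representatives which agree modulo $\Delta'$.

Now pull back the multiplication map $N^k\colon J_L\to J_L$ along the morphism $Y_L\to J_L$, $y\mapsto[y-w]$. The resulting covering of $Y_L$ is a $J[N^k]$-torsor which extends over $X_L$, so $\Delta'$ acts trivially on its geometric fibre. Its fibres over $z$ and $w$, on which $G_L$ acts through $\kappa(z)$ and $\kappa(w)$, are thus isomorphic $G_L$-sets. The fibre over $w$ has the rational point $0$, so the fibre over $z$ has a rational point too. In other words,
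\[
[z-w]\in N^kJ(L)\qquad\text{for all }k\geq1 .
\]
Since $J(L)$ is finitely generated, $[z-w]$ is torsion of order prime to $N$. By the choice of $N$ it is zero. As $X$ has genus $\geq1$, we conclude that $z=w$.
\end{proof}

\subsection{Passing to the limit}

It remains to apply Proposition~\ref{prop:point} to the coverings of $Y$ to which $s$ lifts.

\begin{proof}[Proof of Theorem~\ref{thm:finite}]
The hypothesis says that $s$ is locally supported on $Z$. Since $\Delta$ is topologically finitely generated, it has a basis $\Delta_1\supset\Delta_2\supset\cdots$ of neighbourhoods of the identity consisting of characteristic open subgroups. Let $Y_m\to Y$ be the finite \'etale covering corresponding to the open subgroup $\Delta_m\,s(G_K)$ of $\pi_1^\et(Y)$. Then $Y_m$ is a hyperbolic curve over $K$ with universal covering $\tilde Y$, and $s$ is a section of its fundamental exact sequence. The preimage of $Z$ in $Y_m(\Kbar)$ is the finite set
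\[
Z_m=\Delta_m\backslash\tilde Z ,
\]
with $G_K$ acting through $s$. The set of points of $\tilde Y$ above $Z_m$ is again $\tilde Z$, so $s$ is locally supported on $Z_m$.

For large $m$, the compactification of $Y_m$ has genus $\geq1$. This is clear if $X$ has genus $\geq1$. Otherwise $Y_\Kbar$ is isomorphic to an open subset of $\bP^1\smallsetminus\{0,1,\infty\}$. The map $(a,b)\mapsto a^3$ on the cubic $a^3+b^3=1$ then gives a connected finite \'etale covering of $Y_\Kbar$ of genus~$1$, and $Y_{m,\Kbar}$ dominates it for large $m$.

By Proposition~\ref{prop:point}, the finite set $Z_m^{G_K}$ is non-empty for all large $m$. Since $\tilde Z=\varprojlim_mZ_m$, it follows that
\[
\tilde Z^{s(G_K)}=\varprojlim_mZ_m^{G_K}\neq\emptyset .
\]
So $s$ comes from a point of $Z$. This point is unique because, by the same proposition, $\tilde Z^{s(G_K)}$ lies above a single point of $Z_m$ for large $m$.
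\end{proof}

\begin{rem}
The cusps of $Y$ play no role, since every point considered lies above $Z$. This is why we may work with the Jacobians of the compactified curves, on whose Tate modules Frobenius is pure, and need no separate argument for tori.
\end{rem}

\section{Refined Chabauty--Kim}\label{sec:kim}

We now return to the setting of Theorem~\ref{thm:main}, and recall the refined Chabauty--Kim locus following \cite{BD} and \cite[\S2.2]{BKL}. Choose a rational basepoint $b$ of $Y$, possibly tangential. It gives an action of $G_\bQ$ on $\Delta$, and identifies the conjugacy classes of sections of \eqref{eq:fes} with $\rH^1(G_\bQ,\Delta)$, compatibly with restriction to decomposition groups. Under this identification, $\kappa(y)$ is the class of the torsor of profinite \'etale paths from $b$ to $y$.

Fix a prime $p\notin S$. Let $U$ be the $\bQ_p$-pro-unipotent completion of $\Delta$, with its continuous $G_\bQ$-equivariant homomorphism $\iota\colon\Delta\to U(\bQ_p)$. For each prime $\ell$, the local Kummer map
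\[
j_\ell\colon Y(\bQ_\ell)\to\rH^1(G_\ell,U(\bQ_p))
\]
sends $y$ to the class of the torsor of pro-unipotent paths from $b$ to $y$. That torsor is the pushout of the profinite one along $\iota$, so
\begin{equation}\label{eq:kummer}
j_\ell(y)=\iota_*\kappa(y).
\end{equation}
The target of $j_\ell$ is the set of $\bQ_p$-points of an affine scheme $\rH^1(G_\ell,U)$.

\begin{defn}
The \emph{refined Selmer scheme} $\Sel^{\min}_{S,U}(\cY)$ parametrises the classes in $\rH^1(G_\bQ,U)$ whose restriction to $G_\ell$ lies in the Zariski closure of $j_\ell(\cY(\bZ_\ell))$ for each prime $\ell\notin S$, and in that of $j_\ell(Y(\bQ_\ell))$ for each $\ell\in S$. A point $y\in\cY(\bZ_p)$ belongs to the \emph{refined Chabauty--Kim locus} $\cY(\bZ_p)^{\min}_{S,\infty}$ if $j_p(y)$ is in the scheme-theoretic image of the restriction map
\[
\loc_p\colon\Sel^{\min}_{S,U}(\cY)\to\rH^1(G_p,U).
\]
\end{defn}

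\begin{proof}[Proof of Theorem~\ref{thm:main}]
Sections coming from $S$-integral points are clearly $S$-Selmer. Conversely, let $s$ be an $S$-Selmer section, with local points $y_v$ as in Definition~\ref{def:selmer}. For $p\notin S$, put $\xi=\iota_*[s]\in\rH^1(G_\bQ,U(\bQ_p))$. By \eqref{eq:kummer} we have $\xi|_{G_\ell}=j_\ell(y_\ell)$ for every prime $\ell$. Hence $\xi$ is a $\bQ_p$-point of the refined Selmer scheme with $\loc_p(\xi)=j_p(y_p)$, and so
\[
y_p\in\cY(\bZ_p)^{\min}_{S,\infty}.
\]
By hypothesis, $y_p$ therefore lies in $Z=\cY(\bZ_S)$ for a set of primes $p$ of Dirichlet density~$1$. The set $Z$ is finite by the Siegel--Mahler--Faltings theorem. Theorem~\ref{thm:finite} now shows that $s$ comes from exactly one point of $\cY(\bZ_S)$.
\end{proof}

\end{document}
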